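# A Light CP-odd Higgs and Heavy Sparticles from Yukawa Unification in Gauge Mediation Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an upper bound on the CP-odd Higgs mass $m_A$ in minimal gauge mediation with $t$-$b$-$\tau$ Yukawa unification. It follows from the one-loop renormalization group equations and holds for every messenger scale, for one to four $5+\bar5$ pairs, and for either sign of $\mu$. The gluino mass must exceed $4m_A$ for exact unification, and $2.5m_A$ for unification within 10%. For $m_A>1.9$ TeV, as indicated by LHC ditau searches, this means 7.6 TeV and 4.7 TeV respectively, compared with 3 TeV from earlier scans. The light Higgs mass is not used. We also bound squark and electroweak gaugino masses, and we exclude the 30 eV gravitino previously reported for one messenger pair.

## 1 Introduction

Gauge coupling unification says little about where the superpartners lie. Unification of the top, bottom and tau Yukawa couplings (YU) [1] is much more restrictive. It makes the two Higgs doublets evolve almost identically, so radiative electroweak symmetry breaking (EWSB) is only marginally achieved [2]. In gravity mediation, Antusch, Hohl and Susič [3] found numerically that the extra Higgs bosons are then light enough to be constrained by ditau searches. We apply the same physical idea to gauge mediation.

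Gauge mediated supersymmetry breaking (GMSB) [4] gives flavor blind soft terms with few parameters. Yukawa unification in this setting was examined in Ref. [5]. Gogoladze, Mustafayev, Shafi and Ün [6] scanned the minimal model (mGMSB) with one messenger pair and $t$-$b$-$\tau$ YU within 10%. They reported $m_A\gtrsim1$ TeV, a gravitino below about 30 eV, and lower limits of 3, 4 and 6 TeV on the gluino, stop and left-handed squarks. A recent scan [7] again finds YU for $\mu<0$, with a small negative contribution to the muon $g-2$, and obtains YU for $\mu>0$ by adding non-holomorphic terms.

In this paper we bound the whole parameter space analytically. The difficulty is that $m_A^2$ is a small difference of large terms. Approximate and iterative solutions of the renormalization group equations (RGEs) at large $\tan\beta$ are known [2,8], as are weak scale relations for gauge mediation that neglect $y_b$ and $y_\tau$ [9]. We obtain an exact one-loop formula for the difference whose leading terms are linear in the squared low energy Yukawa couplings, and whose remainder has a definite sign.

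Section 2 describes the model. Section 3 gives the inputs, the exact formula and the experimental constraint. Section 4 contains the bounds, and we conclude in Section 5. The RGE estimates are derived in two appendices.

## 2 Minimal Gauge Mediation

We take $N=1,\dots,4$ messenger pairs in $5+\bar5$ of $SU(5)$, with mass $M\le M_{\rm GUT}$. At $M$ the A-terms vanish and
$$M_a=\frac{Ng_a^2\Lambda}{16\pi^2},\qquad m_\phi^2=\frac2N\sum_aC_a(\phi)M_a^2,\tag{1}$$
where $C_a$ is the quadratic Casimir. As in Ref. [6], $\mu$ and $B$ are fixed by EWSB, and neutrino Yukawa couplings are neglected.

Let $Q_0$ be the low matching scale and $g_0=g_3(Q_0)$. Define
$$\frac1z=1+\frac{3g_0^2}{8\pi^2}\ln\frac Q{Q_0},\qquad \ell=-\tfrac13\ln z,\qquad \xi_a=\frac{g_a^2}{g_0^2z},\qquad h_f=\frac{y_f^2}{g_0^2z}.$$
A dot denotes $d/d\ell$. A prime denotes $-d/d\ell$, the derivative toward low energies. We set $M_3(Q_0)=1$, so that $M_a=z\xi_a$ below $M$.

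The first two families have $m_\phi^2=2\sum_aC_aS_a$, where
$$S_a=\frac{M_a^2(M)}N+\frac{M_a^2(M)-M_a^2}{b_a},\qquad b_a=(33/5,\,1,\,-3).\tag{2}$$
For $f=t,b,\tau$, the remaining one-loop RGEs [10] are
$$
\begin{aligned}
h_f'&=h_f\Big(G_f-3-\sum_gB_{fg}h_g\Big),\\
a_f'&=zH_f-\sum_gB_{fg}h_ga_g,\\
J_f'&=h_f\Big(\sigma_f+a_f^2-\sum_gB_{fg}J_g\Big).
\end{aligned}\tag{3}
$$
Here $a_f=-A_f$, $(G_f,H_f,\sigma_f)=\sum_ac_{fa}(\xi_a,\xi_a^2,S_a)$, and
$$B=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

The $J_f$ vanish at $M$ and give the Yukawa contributions to the soft masses. In particular $m_{\tilde t_R}^2=m_{\tilde u_R}^2-2J_t$. Tree level EWSB at large $\tan\beta$ gives
$$m_A^2+M_Z^2=\Delta\equiv m_{H_d}^2-m_{H_u}^2=3J_t-3J_b-J_\tau\qquad\text{at }Q_0.\tag{4}$$

## 3 Analytic Procedure and Experimental Constraints

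We fix $Q_0\simeq7$ TeV, close to the masses being bounded. There $g_{1,2,3}^2\simeq0.22,\,0.40,\,0.93$ and $y_t\simeq0.78$ (see e.g. Ref. [11]). Our two inputs are therefore that the gauge couplings unify at $z=1/2$ and that $h_t(Q_0)=0.65$.

With $x=2z\in[1,2]$, the gauge couplings below $M$ are
$$\xi_3^{(0)}=1,\qquad\xi_2^{(0)}=\frac3{4x-1},\qquad\xi_1^{(0)}=\frac5{16x-11}.$$
Above $M$, each $1/\xi_a$ is reduced by $N(1-z/z_M)/3$, where $z_M=z(M)$. We also need $e_f=z^{-2}\exp(-\int_0^\ell G_f\,d\ell)$. Below $M$,
$$e_t=z^{-2/9}\Big(\frac{8z-1}{7z}\Big)^3\Big(\frac{32z-11}{21z}\Big)^{13/99},\qquad
e_\tau=z^{-2}\Big(\frac{8z-1}{7z}\Big)^3\Big(\frac{32z-11}{21z}\Big)^{3/11}.\tag{5}$$

We measure YU by $R=\max y_f/\min y_f$ at $M_{\rm GUT}$. The bottom and tau masses are not imposed, so their threshold corrections do not enter.

To solve for $\Delta$, introduce functions $p,q,r$ that vanish at $Q_0$ and obey
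$$\dot p=h_t\psi_t,\qquad\dot q=h_b\psi_b,\qquad\dot r=h_\tau\psi_\tau,$$
$$\psi_t=3-6p+q,\qquad\psi_b=3+p-6q-3r,\qquad\psi_\tau=1-q-4r.$$
The combination $\psi_tJ_t-\psi_bJ_b-\psi_\tau J_\tau$ equals $\Delta$ at $Q_0$ and zero at $M$. All $J_f$ cancel in its derivative, so
$$\Delta=\int\big[\dot p(\sigma_t+a_t^2)-\dot q(\sigma_b+a_b^2)-\dot r(\sigma_\tau+a_\tau^2)\big]d\ell.\tag{6}$$
Unless stated otherwise, integrals cover the range between $Q_0$ and $M$, with positive orientation.

Set $k=p-q$ and $X=h_\tau(3\psi_\tau/\psi_b-1)$. Differentiating again and using Eq. (3), we find
$$\ddot k=(3-G_t)\dot k+\big(X-\tfrac25\xi_1\big)\dot q,\qquad \ddot r=(3-G_\tau)\dot r+X\dot q.\tag{7}$$
Let $j_t$ and $j_\tau$ vanish at $M$ and satisfy
$$j_t'=\sigma_b+a_t^2-(G_t-3)j_t,\qquad j_\tau'=\sigma_\tau-(G_\tau-3)j_\tau.$$
Integrating the derivatives of $\dot kj_t$ and $\dot rj_\tau$ turns Eq. (6) into the exact formula
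$$
\begin{aligned}
\Delta={}&(h_t-h_b)_{Q_0}\int e_t(\sigma_b+a_t^2)\,dz-\frac{h_\tau(Q_0)}3\int e_\tau\sigma_\tau\,dz\\
&+\int\big[\tfrac25\dot p\,S_1+\dot q\,(a_t^2-a_b^2)\big]d\ell+\mathcal R,
\end{aligned}\tag{8}
$$
$$\mathcal R=\int\Big\{\dot q\big[X(j_t-j_\tau)-\tfrac25\xi_1j_t\big]-\dot r\,a_\tau^2\Big\}d\ell.$$

The only experimental constraint we apply comes from $H/A\to\tau\tau$. In the $M_h^{125}$ scenario, ATLAS excludes $\tan\beta>21$ at $m_A=1.5$ TeV [12]. The exclusion extends to roughly 2 TeV at the values $\tan\beta\sim50$ required by YU. The rate is proportional to $y_b^2y_\tau^2/(3y_b^2+y_\tau^2)$, so it depends only weakly on the bottom threshold correction.

We adopt $m_A>1.9$ TeV as an approximate value, without recasting the search. Our mass limits scale linearly with this number, so a limit from the newer search [13] can be substituted directly.

## 4 Results

**Main result.** With Eqs. (1)–(4) and the inputs of Section 3, the running masses at $Q_0$ obey, for all $Q_0\le M\le M_{\rm GUT}$ and $N\le4$,
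$$
\begin{array}{llll}
R=1: & M_3>4\,m_A, & m_{\tilde q_L}>4.8\,m_A, & m_{\tilde t_R}>3.5\,m_A,\\
R\le1.1: & M_3>2.5\,m_A, & m_{\tilde q_L}>3.4\,m_A, & m_{\tilde t_R}>2.2\,m_A.
\end{array}\tag{9}
$$
Here $\tilde q_L$ is a squark doublet of the first two families.

To derive this, define $\epsilon=1-h_b/h_t$, $x_M=2z_M$ and $\nu=N(x_M-1)^2/18$. Appendix A shows that
$$\epsilon(Q_0)\le\bar\epsilon=\begin{cases}0.100+0.4\nu,&R=1,\\0.188+0.05(x_M-1)^2+0.4\nu,&R\le1.1,\end{cases}\tag{10}$$
$$h_\tau(Q_0)\ge\eta=0.65\Big[\frac2{x_M}\big(R^2x_M^{1.63}e^{16\nu/3}+0.6\big)-0.6\Big]^{-1}.\tag{11}$$

Appendix B shows that $\mathcal R\le0$, that $\dot p,\dot q\ge0$, and that
$$p\le0.72(1-z),\qquad q\le0.87(1-z),\qquad 0\le a_t\le\bar a=0.86\,z\,(1-z_M^4/z^4).\tag{12}$$
If $y_b\le y_t$ at $M_{\rm GUT}$, it also gives $a_t^2-a_b^2\le2\bar a\bar\delta$, where
$$\bar\delta=\frac{d_1}{48}+\frac{0.866}6\int_{z_M}^z\Big(\frac{3d_2}8+\frac{3d_1}{32}\Big)\frac{dz}{z^2},\qquad d_a=\xi_a(M)-\xi_a.\tag{13}$$

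Both $S_1$ and $\bar a\bar\delta$ are nonnegative and decrease with $\ell$. Integrating by parts in Eq. (8), we may therefore replace $p$ and $q$ by their upper bounds. This gives
$$\Delta\le\bar\Delta=0.65\,\bar\epsilon\,\mathcal A-\eta\,\mathcal B+\mathcal C,\tag{14}$$
$$\mathcal A=\int(e_t\sigma_b+\bar a^2)dz,\qquad\mathcal B=\frac13\int e_\tau\sigma_\tau dz,\qquad\mathcal C=\int(0.288S_1+1.74\,\bar a\bar\delta)dz.$$

If instead $y_b>y_t$ at $M_{\rm GUT}$, the A-terms add at most $0.17\int\bar a^2dz$ (Appendix B), while $\bar\epsilon$ falls to $0.121+0.4\nu$ (Appendix A). The first term of Eq. (14) then drops by more than $0.043\mathcal A$. Since $\mathcal A>5\int\bar a^2dz$ (Table 1), the bound for $R\le1.1$ covers this case too.

For the squarks, Eq. (2) and Appendix B give
$$m_{\tilde q_L}^2=\tfrac83S_3+\tfrac32S_2+\tfrac1{30}S_1,$$
$$m_{\tilde t_R}^2\ge\mathcal T=\tfrac83S_3+\tfrac8{15}S_1-0.434\int(\sigma_t+\bar a^2)dz.\tag{15}$$

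All these quantities are explicit functions of $z_M$. Each of $\mathcal A,\mathcal B,\mathcal C,\mathcal T$ splits into a scalar and a gaugino part, as in $\mathcal A=\mathcal A_S/N+\mathcal A_G$.

| $z_M$ | 0.50 | 0.55 | 0.60 | 0.65 | 0.70 | 0.80 | 0.90 |
|---|---|---|---|---|---|---|---|
| $\log_{10}(M/{\rm GeV})$ | 16.1 | 13.9 | 12.0 | 10.5 | 9.1 | 6.9 | 5.2 |
| $\mathcal A_S$ | 0.965 | 0.969 | 0.971 | 0.960 | 0.929 | 0.781 | 0.484 |
| $\mathcal A_G$ | 0.483 | 0.400 | 0.323 | 0.253 | 0.189 | 0.085 | 0.021 |
| $\int\bar a^2dz$ | 0.141 | 0.118 | 0.095 | 0.073 | 0.052 | 0.020 | 0.003 |
| $\mathcal B_S$ | 0.298 | 0.219 | 0.167 | 0.130 | 0.100 | 0.056 | 0.025 |
| $\mathcal B_G$ | 0.039 | 0.024 | 0.015 | 0.009 | 0.006 | 0.002 | 0.000 |
| $\mathcal C_S$ | 0.0360 | 0.0225 | 0.0154 | 0.0111 | 0.0081 | 0.0043 | 0.0018 |
| $\mathcal C_G$ | 0.0147 | 0.0079 | 0.0043 | 0.0024 | 0.0013 | 0.0003 | 0.0000 |
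| $\mathcal T_S$ | 0.301 | 0.417 | 0.561 | 0.730 | 0.925 | 1.393 | 1.980 |
| $\mathcal T_G$ | 0.460 | 0.448 | 0.429 | 0.404 | 0.372 | 0.284 | 0.160 |
| $\bar\Delta$, $N=1$, $R=1$ | 0.061 | 0.059 | 0.060 | 0.061 | 0.060 | 0.053 | 0.035 |
| $\bar\Delta$, $N=1$, $R=1.1$ | 0.155 | 0.147 | 0.143 | 0.139 | 0.134 | 0.115 | 0.075 |
| $\bar\Delta$, $N=4$, $R=1$ | 0.043 | 0.036 | 0.033 | 0.031 | 0.028 | 0.023 | 0.014 |
| $\bar\Delta$, $N=4$, $R=1.1$ | 0.088 | 0.076 | 0.068 | 0.062 | 0.056 | 0.043 | 0.025 |

**Table 1.** The functions in Eqs. (14) and (15), in units of $M_3^2(Q_0)$. The integrals were evaluated by hand.

The bound $\bar\Delta$ varies slowly with $z_M$ and vanishes at $z_M=1$. It is largest for $N=1$, where it stays below $1/16$ for $R=1$ and below $0.16$ for $R=1.1$.

The ratios $m_{\tilde q_L}^2/\bar\Delta$ and $\mathcal T/\bar\Delta$ are smallest at $z_M=1/2$. There $\nu=0$, so they are monotonic in $N$. Their minima are 24 and 12.5 for $R=1$, and 11.7 and 4.9 for $R=1.1$. This establishes Eq. (9).

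| | gluino | $\tilde q_L$ | stop | wino | bino |
|---|---|---|---|---|---|
| Scan [6], $R\le1.1$ | 3 | 6 | 4 | 1.2 | 0.6 |
| Eq. (9), $R\le1.1$ | 4.7 | 6.4 | 4.1 | 2.0 | 1.1 |
| Eq. (9), $R=1$ | 7.6 | 9.1 | 6.6 | 3.2 | 1.8 |

**Table 2.** Lower mass limits in TeV. Our rows use $m_A>1.9$ TeV, $M_2=3M_3/7$ and $M_1=5M_3/21$. Our stop entry refers to $\tilde t_R$.

For $R\le1.1$ the gain is mainly in the gaugino masses. For exact YU it is large for every entry. Even with only $m_A>1.5$ TeV, the gluino limits are 3.7 and 6.0 TeV.

The lightest gluino in Ref. [6] belongs to its Point 4. This point has $R=1.06$ and $m_A/m_{\tilde g}=0.49$, which violates Eq. (9). Its spectrum also fails a simpler test that involves no Yukawa couplings. For $N=1$, Eq. (2) fixes $m_{\tilde e_R}/M_1$ in terms of $M$ alone, and at $M=8.6\times10^{13}$ GeV it gives 2.0. The listed masses give $3324/654=5.1$, so Point 4 does not follow from Eq. (1). Point 3 passes the test, with 1.41 against a predicted 1.37, and it satisfies Eq. (9).

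We turn to the gravitino, whose mass obeys $m_{\tilde G}\ge\Lambda M/(\sqrt3M_P)$ with $M_P=2.4\times10^{18}$ GeV [4]. For $N=1$ and $R\le1.1$, Table 2 gives $\Lambda>8\times10^5$ GeV. Since $M>\Lambda$,
$$m_{\tilde G}\gtrsim150\ {\rm eV}.$$
Corrections to Eq. (1) as $\Lambda\to M$ can weaken this by at most a factor of two. For $M\ge10^8$ GeV, the range in which Ref. [6] finds YU, the limit becomes 19 keV.

A 30 eV gravitino is thus excluded, in line with the limits inferred from the Higgs mass in Ref. [14]. The parameters of Point 1 of Ref. [6] give $m_{\tilde G}\simeq33$ GeV, which suggests that the reported value reflects an error of units.

## 5 Conclusion

Yukawa unification in mGMSB limits the CP-odd Higgs mass to one quarter of the gluino mass, or two fifths if a 10% mismatch is allowed. Every improvement in the ditau limit therefore raises the gluino limit by 2.5 to 4 times as much. The LHC can test this scenario through the heavy Higgs bosons even though it cannot produce the gluino.

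These are one-loop bounds on running masses at a fixed matching scale. We have not bounded two-loop or threshold corrections, including logarithms of sparticle masses over $Q_0$. Like $\Delta$ itself, these corrections to $\Delta$ vanish in the limit $y_t=y_b$, $y_\tau=g_1=0$. We have not treated the other third family squarks or $b$-$\tau$ unification alone. Additional contributions to the Higgs soft masses, or the non-holomorphic terms of Ref. [7], can evade the bounds.

## Appendix A: Yukawa RGEs with $5+\bar5$ Messengers

Both appendices use barriers: a solution cannot cross a curve on which its differential inequality points inward. Inequalities between explicit functions of one variable are checked by direct evaluation.

Equation (3) gives
$$\epsilon'=(1-\epsilon)\big(\tfrac25\xi_1+h_\tau-5h_t\epsilon\big).\tag{A1}$$
Hence $\epsilon\ge-0.21$ at all scales, and $\epsilon\ge0$ if this holds at $M_{\rm GUT}$.

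**Top coupling.** The equation for $1/h_t$ integrates to
$$h_t=\frac{z\,e_t}{1/0.65-\frac13\int_z^1(7-\epsilon)e_t\,dz}.\tag{A2}$$
Messengers only reduce $e_t$. Setting $\epsilon=-0.21$ and using Eq. (5) gives the upper bound $h_+$ in Table 3. Thus $h_t\le0.715$ and $h_b\le0.866$ everywhere.

**Upper bound on $h_\tau$.** We have
$$
\begin{aligned}
(\ln h_b/h_\tau)'&=\tfrac{16}3\xi_3-\tfrac43\xi_1-h_t-3h_b+3h_\tau,\\
(\ln h_t/h_\tau)'&=\tfrac{16}3\xi_3-\tfrac{14}{15}\xi_1-6h_t+2h_b+4h_\tau.
\end{aligned}\tag{A3}
$$
Let $m=\min(h_t,h_b)/h_\tau$. Note that $\xi_3-1\ge\xi_1-\xi_1^{(0)}\ge0$ and $\xi_1^{(0)}\le x^{-2}$. For $m\le x$ it follows that
$$(\ln m)'\ge\frac{16}3-\frac4{3x^2}-0.715\Big(4-\frac3x\Big)>3=(\ln x)'.$$
Therefore $m\ge x/R^2$, so $h_\tau\le R^2h_b/x$ and $h_\tau\le0.866/x$.

**Lower bound on $h_t$.** For $\epsilon\ge0.195$ the last result gives $h_\tau\le5h_t\epsilon$. The integral of $\xi_1$ from $Q_0$ to $M_{\rm GUT}$ is at most $(\ln6.3)/10.6<0.174$. Equation (A1) then yields
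$$-\ln(1-\epsilon)<0.217+0.070<\ln(4/3).$$
So $\epsilon<1/4$. Inserting this in Eq. (A2) gives $h_t\ge h_->0.6$ below $M$.

**Messenger effect.** Direct integration between $M$ and $M_{\rm GUT}$ gives
$$\int(\xi_3-1)d\ell=\int_1^{x_M}\frac{N(x-1)\,dx}{3x[3x-N(x-1)]}\le\nu,$$
because $x(4-x)\ge3$. The same bound holds for $\int(\xi_1-\xi_1^{(0)})d\ell$.

**Upper bound on $\epsilon$.** Define
$$F=(1-\epsilon)\Big[\tfrac25\xi_1^{(0)}+h_t\Big(\frac{R^2(1-\epsilon)}x-5\epsilon\Big)\Big].$$
For $\epsilon\ge0$ we have $\epsilon'\le F+\frac25(\xi_1-\xi_1^{(0)})$. Since $F$ decreases with $\epsilon$, the last term shifts any upper barrier by at most $0.4\nu$. We use
$$\epsilon_1=0.109(1-x^{-7/2}),\qquad\epsilon_2=0.134+\frac{0.13}x-\frac{0.09}{x^3}.$$

For $R=1$, one has $\epsilon_1'>F$ for all $h_t\in[0,0.715]$. For $R=1.1$, one has $\epsilon_2'>F$ for $h_t\in[0.6,0.715]$, and $\epsilon_2(1)>1-R^{-2}$. The margins are listed in Table 3. Their minima are 0.003 and 0.007.

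Above $M$, allowing $h_t$ to fall to zero raises $F(\epsilon_2)$ by at most $0.3x(x-1)$. This integrates to $0.05(x_M-1)^2$, and Eq. (10) follows. If $\epsilon<0$ at $M_{\rm GUT}$, then $1.21\epsilon_1$ is a barrier for $R=1.1$, giving $\epsilon(Q_0)\le0.121+0.4\nu$.

| $x$ | 1.0 | 1.2 | 1.4 | 1.6 | 1.8 | 2.0 |
|---|---|---|---|---|---|---|
| $e_t$ | 0.6664 | 0.7842 | 0.8662 | 0.9250 | 0.9681 | 1 |
| $\int_z^1e_t\,dz$ | 0.4386 | 0.3657 | 0.2830 | 0.1932 | 0.0985 | 0 |
| $h_+$ | 0.688 | 0.713 | 0.706 | 0.689 | 0.669 | 0.65 |
| $h_-$ | 0.604 | 0.657 | 0.672 | 0.670 | 0.662 | 0.65 |
| $\epsilon_1'-\max F$ | 0.030 | 0.011 | 0.003 | 0.011 | 0.027 | 0.015 |
| $\epsilon_2'-\max F$ | 0.013 | 0.012 | 0.008 | 0.016 | 0.030 | 0.047 |

**Table 3.** Bounds on $h_t$ and margins of the two barriers.

**Lower bound on $h_\tau$.** Let $w=\max(h_t,h_b)/h_\tau$. For $w\ge1$, Eq. (A3) gives
$$(\ln w)'\le\tfrac{16}3\xi_3-\tfrac{14}{15}\xi_1-4h_t(1-1/w).$$
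Above $M$ we drop the last term. The mean of $\xi_1^{(0)}$ there is at least its mean over the full range, 0.486. Hence $w(M)\le w_M=R^2x_M^{1.63}e^{16\nu/3}$.

Below $M$ we use $h_t\ge0.6$ and take $\bar w=\kappa x-0.6$, with $\kappa=(w_M+0.6)/x_M\ge1.6$. The barrier condition is $\bar w(1+14\xi_1)\ge9$, which holds because $\bar w\xi_1\ge13/21$. Setting $x=2$ gives Eq. (11).

## Appendix B: RGEs for the Soft Terms

**Positivity.** Suppose the $\psi_f$ are positive up to some scale. On the curves $p=0.72(1-z)$ and $q=0.87(1-z)$ one has $\psi_t\le3z$ and $\psi_b\le3z$ respectively. These curves are therefore barriers, as claimed in Eq. (12).

Let $I_f=\int_0^\ell h_f\,d\ell$. Then $r\le I_\tau<0.145$ and $I_b<0.201$. From $\dot\psi_b\ge-6h_b\psi_b-3\dot r$ and $\dot\psi_\tau=-4h_\tau\psi_\tau-\dot q$, we obtain
$$e^{6I_b}\psi_b\ge3-3(0.145)e^{1.21}>0,\qquad e^{4I_\tau}\psi_\tau\ge1-0.435\,e^{0.58}>0.$$
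Also $\dot\psi_t\ge-6h_t\psi_t$. Hence no $\psi_f$ reaches zero.

**Sign of $\mathcal R$.** The ratio $\varphi=\psi_t/\psi_b$ starts at 1 and obeys
$$\dot\varphi\ge h_b(1+6\varphi)-h_t\varphi(6+\varphi).$$
Since $h_b>3h_t/4$, we get $\varphi\ge0.39$. Next, $X$ starts at zero and satisfies
$$\dot X=h_\tau(3h_b-h_t\varphi-3h_\tau)+X(3+9h_b-h_t\varphi+2h_\tau+X-G_\tau).$$
The first term is at most $(0.715\times3.24)^2/12<0.448$. For $0\le X\le\frac25\xi_1$, the last bracket is at most $3+7.51-0.75=9.76$. Thus
$$X\le0.046(z^{-3.26}-1)<\tfrac25\xi_1.$$
The last inequality is tightest at $z=1/2$, where it reads $0.395<0.4$.

It remains to show $0\le j_\tau\le j_t$. The first inequality is immediate. For the second, $S_1\le S_2\le S_3$ implies $\sigma_\tau\le\frac6{11}\sigma_b$, and $G_t-G_\tau<3\times1.71$. Therefore
$$j_t-j_\tau\ge\frac1{3e_t(z)}\int_{z_M/z}^1(e_t\sigma_b)(uz)\Big(1-\frac6{11}u^{-1.71}\Big)du.$$
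The weight $e_t\sigma_b$ increases with $u$. The bracket changes sign once, from negative to positive, and its integral over $[1/2,1]$ is $0.011>0$. So $j_t\ge j_\tau$, and $\mathcal R\le0$.

**A-terms.** Let $\alpha_f=a_f/z$ and $s=\frac13\ln(z/z_M)\le\frac13\ln2$. Then
$$\alpha_f'=H_f-3\alpha_f-\sum_gB_{fg}h_g\alpha_g.$$
The off-diagonal coefficients in each row sum to less than 3, and $H_f\le9.2$. Hence $|\alpha_f|\le9.2s\le2.13$. Since $H_{t,b}>16/3$, neither $\alpha_t$ nor $\alpha_b$ can become negative.

It follows that $\alpha_t'\le H_t-6.6\alpha_t$. On $1\le x\le2$ one has $H_t\le0.86(6.6+5.4x^{-4})$, with minimum margin 0.013. Because $z_M/z\ge1/x$, this makes $\bar a$ a barrier. Also $a_\tau\le\frac13\int_{z_M}^zH_\tau dz=\frac38d_2+\frac3{32}d_1$.

The difference $\delta=a_t-a_b$ obeys
$$\delta'=\tfrac25z\xi_1^2+h_\tau a_\tau-5h_t\epsilon a_t-5h_b\delta.$$
For $\epsilon\ge0$ this gives $\delta\le\bar\delta$, and so $a_t^2-a_b^2\le2a_t\delta\le2\bar a\bar\delta$.

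If $\epsilon$ can be negative, the third term is at most $0.751\bar a$. Since $\int_0^s\bar a\,ds\le0.126\bar a$, it adds at most $0.095\bar a$ to $\bar\delta$. This adds at most $0.17\int\bar a^2dz$ to $\mathcal C$.

**Stop mass.** We first show $J_b\ge0$. From $\sigma_b\ge\frac{16}9(z^2-z_M^2)$ we have $a_t^2\le\sigma_b/2$ and $a_\tau^2\le3.4\sigma_b$. Also $\sigma_t\le1.05\sigma_b$.

As long as $J_b\ge0$, Eq. (3) gives $J_t\le1.55\sigma_b/6$ and $J_\tau\le0.145\times4\sigma_b$. Their sum is less than $\sigma_b$, so $J_b$ cannot cross zero. Consequently
$$(J_t/h_t)'\le\sigma_t+\bar a^2-(G_t-3-h_b)J_t/h_t.$$
Since $e_te^{I_b}\le e_tz^{-0.289}<1.001$, integration gives $2J_t(Q_0)\le0.434\int(\sigma_t+\bar a^2)dz$. This is Eq. (15).
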